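\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Wbb}{\mathbb{W}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\kb}{\bar{\mathsf{k}}}
\newcommand{\rate}{\mathsf{r}}
\newcommand{\la}{\langle}
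\newcommand{\ra}{\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hypoellipticity with memory]{Hypoellipticity and ergodicity of a stochastic reaction-diffusion equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a reaction-diffusion equation with infinite memory in the diffusion term, driven by finitely many Brownian motions. The known ergodic theorems require noise on every mode that may be unstable. We remove this requirement. In any dimension, for every dissipative polynomial nonlinearity and a class of analytic ones, the invariant measure is unique as soon as the noise profiles separate the points of the domain up to sign. The condition involves neither the kernel, nor the nonlinearity, nor the strength of the noise. It is met by two Fourier modes on an interval, by a fixed number of modes on a smooth domain, and by a single generic H\"older profile. Mixing is exponential for exponentially decaying kernels and polynomial for kernels of order $t^{-\alpha}$, $\alpha>3/2$.
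\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $\dom\subset\rbb^d$, $d\ge1$, be a bounded connected Lipschitz domain. This paper concerns the equation
\begin{equation}\label{eq:original}
\begin{aligned}
\d u(t)&=\triangle u(t)\d t-\int_0^\infty K(s)\triangle u(t-s)\d s\d t+\f(u(t))\d t+\sum_{j=1}^m g_j\d w^j(t),\\
u(t)\big|_{\partial\dom}&=0,
\end{aligned}
\end{equation}
with $u$ prescribed for $t\le0$. Here $K$ is a memory kernel, $\f$ is a dissipative nonlinearity such as $\f(r)=ar-r^3$, the $g_j$ are functions on $\dom$, and the $w^j$ are independent Brownian motions.

For $K\equiv0$, it is known that a few noisy directions can make the dynamics uniquely ergodic, however unstable the deterministic equation is. This is the \emph{hypoelliptic} theory of Hairer and Mattingly \cite{HM06,HM11}, in which the nonlinearity carries the randomness to the unforced modes. Related results cover bounded noise \cite{KNS}, order-preserving equations \cite{BS}, localized noise \cite{LXZ} and, recently, wave and Schr\"odinger equations \cite{LL,LLS}.

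With memory, Bonaccorsi, Da Prato and Tubaro \cite{BDT} proved unique ergodicity when $\f'\le0$. Nguyen \cite{N} treated non-monotone $\f$. He obtained exponential mixing for positive, exponentially decaying kernels with $\|K\|_{L^1}<1$, provided that each of the first $\bar n$ Dirichlet eigenfunctions is forced, where the $\bar n$-th eigenvalue satisfies
\begin{equation}\label{eq:elliptic}
(1-\|K\|_{L^1})\lambda_{\bar n}>\sup\f'.
\end{equation}
For the opposite sign of $K$, Glatt-Holtz, Martinez and Nguyen studied the invariant measures in \cite{GMN2} and proved exponential mixing in \cite{GMN}, again with sufficiently many forced modes. Under \eqref{eq:elliptic} the noise acts directly on all unstable directions, and Girsanov's theorem applies. For power-law memory, uniqueness theorems are available for the generalized Langevin equation \cite{GHMN,HMN}. We know of no hypoelliptic ergodic theorem for \eqref{eq:original}.

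Our main result, Theorem~\ref{thm:main}, provides one. Its hypothesis on the H\"older continuous map $G=(g_1,\dots,g_m)$ is that
\[
G(x)\ne\pm G(x')\quad\text{for all distinct $x,x'$ outside a null set.}
\]
For instance, on $(0,\pi)$ the two modes $\sin x$ and $\sin2x$, with arbitrarily small amplitudes, give exponential mixing for every kernel of \cite{N} and every polynomial $\f$ of odd degree at least three with negative leading coefficient. The theorem also allows kernels of either sign, power-law tails and non-polynomial $\f$. It imposes no relation between $d$ and the growth of $\f$.

We follow the strategy of \cite{HM06}: a perturbation of the initial state is compensated by a perturbation of the noise. Qualitative density of a range, combined with compactness, can replace quantitative bounds on the Malliavin matrix. This idea comes from \cite{KNS} and, for Gaussian noise and cylindrical shifts, from \cite{LL,LLS}. The criteria in \cite{LL,LLS} require a Malliavin derivative with dense range and a strict contraction up to a compact defect. In the history space of \cite{BDT,N} the first property fails, because the noise cannot alter the initial past. For power-law kernels the second fails as well. Memory also destroys the comparison principle. We deal with these obstacles as follows.

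First, we control only the final value and the \emph{time primitive} of the linearized solution. These determine its influence on the future. The adjoint equation then has a source that is regular in time, so the source and the memory term can both be separated from the Brownian oscillations (Lemma~\ref{lem:range}). The use of such oscillations in an adjoint equation goes back to \cite{MP,BM}, and our pointwise version is akin to the true roughness of \cite{FS}.

Second, we obtain pointwise bounds in every dimension by applying the elliptic maximum principle to a time average of the solution (Lemma~\ref{lem:bounds}).

Third, we replace contraction over one time step by a renewal inequality with random coefficients (Proposition~\ref{prop:coupling}).

Finally, we show that a large constant force in a noisy direction synchronizes all solutions (Lemma~\ref{lem:sync}). No nonlinear controllability theorem is then needed.

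\subsection{Physical motivation}
Equation \eqref{eq:original} is the energy balance of a conductor with heat flux $-\nabla u(t)+\int_0^\infty K(s)\nabla u(t-s)\d s$. Negative kernels give the Coleman--Gurtin law \cite{CG}, and positive ones the model of \cite{BDT,N}. Our structural condition \eqref{eq:kappa} says that the conductor dissipates energy at every temporal frequency. The $g_j$ describe random heat sources. By Weyl's law, \eqref{eq:elliptic} asks for a number of independent sources of order $|\dom|\,(\sup\f'/(1-\|K\|_{L^1}))^{d/2}$. This diverges for large samples, strong reactions or small static conductivity. Our result shows that a fixed number of sources selects a single steady state in all of these regimes.

Section~\ref{sec:setting} introduces the phase space, and Section~\ref{sec:results} contains the assumptions and results. A priori bounds are derived in Section~\ref{sec:apriori}. Section~\ref{sec:hypo} is devoted to hypoellipticity and Section~\ref{sec:ergodicity} to the proof of the main theorem. The appendices treat well-posedness and examples of noise.

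\section{Functional setting}\label{sec:setting}
Let $H=L^2(\dom)$ and $V=H^1_0(\dom)$, with $\|u\|_V=\|\nabla u\|_H$, and write $\|\cdot\|_\infty$ for the norm of $L^\infty(\dom)$. Let $A$ be the Dirichlet realization of $-\triangle$, with eigenvalues $\lambda_k$ and orthonormal eigenfunctions $e_k$. We use two standard facts. The semigroup $e^{-tA}$ is a contraction on $L^\infty$, maps $H$ into $L^\infty$, and by the Gaussian heat kernel bounds \cite[Chapters 6--7]{O} satisfies
\begin{equation}\label{eq:heat}
\|e^{-tA}h\|_\infty\le Ce^{-ct}\|h\|_\infty,\qquad \|Ae^{-tA}h\|_\infty\le Ct^{-1}\|h\|_\infty .
\end{equation}
Also, $D(A^\eps)=H^{2\eps}(\dom)$ for $\eps<1/4$, so every H\"older function on $\overline\dom$ lies in $D(A^\eps)$ for some $\eps>0$.

Put $(K*u)(t)=\int_0^tK(t-s)u(s)\d s$ and $Lu=u-K*u$. The past enters \eqref{eq:original} only through
\begin{equation}\label{eq:F}
F(\tau)=\int_0^\infty K(\tau+s)u(-s)\d s,\qquad\tau\ge0 .
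\end{equation}
Writing $G\nu=\sum_j\nu_jg_j$ for $\nu\in\rbb^m$, we therefore consider
\begin{equation}\label{eq:main}
\d u+ALu\d t=\big(AF+\f(u)+f\big)\d t+G\d w,\qquad u(0)=u_0 .
\end{equation}
The auxiliary force $f$ is zero unless we say otherwise, and $\|f\|_\infty^2$ is always locally integrable in time. In the spirit of the minimal state of Fabrizio, Giorgi and Pata \cite{FGP}, we take $\x=(u_0,F)$ as the initial condition, in the Hilbert space
\[
\X=H\times L^2(\rbb^+;V).
\]
The state at time $t$ is
\begin{equation}\label{eq:state}
\Phi_\x(t)=(u(t),F_t),\qquad F_t(\tau)=F(t+\tau)+\int_0^tK(t+\tau-s)u(s)\d s .
\end{equation}

We solve \eqref{eq:main} path by path. The $g_j$ will be H\"older continuous, so we may fix $\eps_0\in(0,\frac14)$ with $g_j\in D(A^{\eps_0})$, and then $\vartheta\in(\frac12-\eps_0,\frac12)$. Let $\Hbb=\{h\in H^1(0,1;\rbb^m):h(0)=0\}$ with norm $\|h'\|_{L^2}$. Its closure $\Wbb$ in $C^\vartheta$ is a separable Banach space on which Wiener measure has full support. We consider paths $w$ whose \emph{blocks} $w_k=w(k+\cdot)-w(k)$, $k\ge0$, belong to $\Wbb$. The convolution $\zeta^w(t)=\int_0^te^{-(t-s)A}G\d w(s)$ is defined for $t\le1$ by
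\begin{equation}\label{eq:zeta}
\zeta^w(t)=e^{-tA}Gw(t)+\int_0^tAe^{-(t-s)A}G\big(w(t)-w(s)\big)\d s,
\end{equation}
and afterwards by $\zeta^w(k+t)=e^{-tA}\zeta^w(k)+\zeta^{w_k}(t)$. From \eqref{eq:heat} and $\|Ae^{-tA}g_j\|_V\le Ct^{\eps_0-3/2}$ we get
\begin{equation}\label{eq:zetabound}
\sup_{t\ge0}\big(\|\zeta^w(t)\|_\infty+\|\zeta^w(t)\|_V\big)\le C\sup_k\|w_k\|_{\Wbb}.
\end{equation}

\section{Main results}\label{sec:results}
\subsection{Well-posedness}
We make one assumption each on the kernel, the nonlinearity and the noise.

\begin{assumption}\label{a:K}
The kernel $K:[0,\infty)\to\rbb$ is Lipschitz,
\begin{equation}\label{eq:kappa}
2\kappa:=1-\sup_{\tau\in\rbb}\int_0^\infty K(s)\cos(\tau s)\d s>0,
\end{equation}
and $|K|+|K'|\le C\kk$, where one of the following holds.
\begin{itemize}
\item[(E)] $\kk(t)=e^{-\delta_Kt}$ with $\delta_K>0$. We then set $\kb=\kk$.
\item[(P)] $\kk(t)=(1+t)^{-\alpha}$ with $\alpha>3/2$. We then set $\kb(t)=(1+t)^{1-\alpha}$.
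\end{itemize}
\end{assumption}

Condition \eqref{eq:kappa} holds if $\|K\|_{L^1}<1$. It also holds if $-K$ is convex and decreasing, whatever its mass.

\begin{assumption}\label{a:phi}
The function $\f:\rbb\to\rbb$ is real analytic, and there are real numbers $q>1$ and $c_0>0$ such that $\f'(r)/|r|^{q-1}\to-c_0$ as $|r|\to\infty$.
\end{assumption}

We fix $a>0$ with $\f'\le a$ and put $\psi(r)=\frac{c_0}q|r|^{q-1}r$, so that $\f\sim-\psi$ at infinity. Integrating $\f'(r)\le C-c|r|^{q-1}$ gives
\begin{equation}\label{eq:mono}
\big(\f(s+r)-\f(s)\big)r\le C-c|r|^{q+1},\qquad r,s\in\rbb .
\end{equation}

\begin{assumption}\label{a:G}
The map $G=(g_1,\dots,g_m):\overline\dom\to\rbb^m$ is H\"older continuous, and $G(x)\ne\pm G(x')$ for all distinct $x,x'$ in some subset of $\dom$ of full measure.
\end{assumption}

This assumption is preserved if the $g_j$ are multiplied by nonzero constants or if further H\"older profiles are added. The following examples are verified in Appendix~\ref{app:noise}.

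\begin{proposition}\label{prop:examples}
Assumption~\ref{a:G} holds in each of the following cases.
\begin{enumerate}
\item $\dom=(0,\pi)^d$, and the profiles are the $d+1$ eigenfunctions $e_1$ and $e_1\cos x_j$, $1\le j\le d$.
\item $\partial\dom$ is smooth and $G=(e_1,\dots,e_m)$ with $m\ge m(\dom)$, a number depending only on $\dom$.
\item $m=1$, and $g_1$ belongs to a certain residual subset of the closure of $C^\infty(\overline\dom)$ in $C^\gamma(\overline\dom)$, where $\gamma\in(0,1)$ is arbitrary.
\end{enumerate}
\end{proposition}

Let $\B_R$ be the set of $(u_0,F)\in\X$ such that $F$ is Lipschitz with values in $H$ and
\[
\|u_0\|_\infty\le R,\qquad\max\big\{\|F(\tau)\|_\infty,\|F'(\tau)\|_\infty,\|F(\tau)\|_V\big\}\le R\,\kb(\tau)\quad\text{for a.e. }\tau .
\]
It is bounded, closed and convex. The elements of $\bigcup_R\B_R$ are called \emph{regular}. They are dense in $\X$, and every past that is bounded in $V\cap L^\infty$ gives a regular state.

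\begin{proposition}\label{prop:wp}
Suppose that Assumptions~\ref{a:K} and \ref{a:phi} hold and that $G$ is H\"older continuous. For regular $\x$ and all $w$ and $f$, equation \eqref{eq:main} has a unique weak solution belonging to $C([0,T];H)\cap L^2(0,T;V)\cap L^\infty((0,T)\times\dom)$ for all $T$. The states $\Phi_\x(t)$ are regular, and
\begin{equation}\label{eq:Lip}
\|\Phi_\x(t)-\Phi_\y(t)\|_\X\le Ce^{Ct}\|\x-\y\|_\X,
\end{equation}
where $C$ depends only on $K$ and $a$.
\end{proposition}

The proof is in Appendix~\ref{app:wp}. By \eqref{eq:Lip} the solution map extends uniquely by continuity to $\X$. For Brownian $w$ it defines a Feller semigroup $P_t$ on $\X$.

\subsection{Ergodicity}
Let $\W$ be the Wasserstein distance for the metric $1\wedge\|\x-\y\|_\X$. It is complete and metrizes weak convergence.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:K}, \ref{a:phi} and \ref{a:G}, the semigroup $P_t$ has exactly one invariant probability measure $\mu$, and $\W(P_t(\x,\cdot),\mu)\to0$ for every $\x\in\X$. Moreover:
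\begin{enumerate}
\item In case \textup{(E)}, for each $\gamma>0$ there are $C,c>0$ such that, for all $\x=(u_0,F)$ and $t\ge0$,
\[
\W(P_t(\x,\cdot),\mu)\le C\big(1+\|u_0\|_H+\|e^{\gamma\tau}F\|_{L^2(\rbb^+;V)}\big)e^{-ct}.
\]
\item In case \textup{(P)}, for each $R>0$ and $0<\gamma<\alpha-\frac32$ there are $C,c>0$ such that
\[
c\,t^{-(\alpha-3/2)}\le\sup_{\x\in\B_R}\W(P_t(\x,\cdot),\mu)\le C\,t^{-\gamma},\qquad t\ge1 .
\]
\end{enumerate}
\end{theorem}

In \cite{N} the state is $(u(t),u(t-\cdot))$. It lives in $\Hc=H\times\Mc$, where $\|\eta\|_\Mc^2=\int_0^\infty(\int_s^\infty K)\|\eta(s)\|_V^2\d s$. Let $P^\Hc_t$ be the semigroup constructed there, and $\W_\Hc$ the Wasserstein distance for $1\wedge\|\cdot\|_\Hc$. The mixing theorem of \cite{N} then holds without \eqref{eq:elliptic}, in the following form.

\begin{corollary}\label{cor}
Let $\partial\dom$ be smooth, $m\ge m(\dom)$ and $g_j=\sigma_je_j$ with $\sigma_j\ne0$. Let $K>0$ satisfy $\|K\|_{L^1}<1$ and $\delta_KK\le-K'\le CK$ with $\delta_K>0$. Let $\f$ satisfy Assumption~\ref{a:phi} and $\f(0)=0$. Then $P_t^\Hc$ has a unique invariant probability measure $\mu_\Hc$, and
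\[
\W_\Hc(P^\Hc_t(\x,\cdot),\mu_\Hc)\le C(1+\|\x\|_\Hc)e^{-ct},\qquad\x\in\Hc,\ t\ge0 .
\]
\end{corollary}

\begin{remark}
Assumption~\ref{a:G} cannot be weakened to $G\neq0$ a.e.; see Remark~\ref{rem:counter}. Assumption~\ref{a:phi} is stronger than the $C^1$ hypothesis of \cite{N}, since $\f$ now has to transmit the noise. The condition $\alpha>3/2$ means that $\kb\in L^2$, and it parallels the square summability condition for $g$-measures in \cite{JO}. The lower bound in part (2) concerns the full state; we do not claim it for observables of $u(t)$ alone. The constants come from compactness and are not explicit.
\end{remark}

\section{A priori bounds}\label{sec:apriori}
The constants $c,C$ may change from line to line, and $C_R$ may also depend on $R$. We introduce the weight
\[
\omega(t)=e^{\varsigma t}\ \text{ in case (E)},\qquad\omega(t)=(1+\varsigma t/\beta)^\beta\ \text{ in case (P)},
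\]
where $\beta\in(1,2\alpha-2)$ is arbitrary. We take $\varsigma>0$ so small that
\[
\varsigma\le\min\{1/q,\kappa\lambda_1/2\},\qquad\int_0^\infty|K|(\omega^{1/2}-1)\le\kappa,
\]
and $\varsigma<\delta_K$ in case (E). Then $\omega(t+s)\le\omega(t)\omega(s)$ and $\omega(t)\le e^{\varsigma t}$. The functions $1/\omega$ and $\kk\omega^{1/2}$ are integrable, and
\begin{equation}\label{eq:tails}
\int_\tau^\infty\kk^2\omega\cdot\int_\tau^\infty\omega^{-1}\le C\,\kb(\tau)^2 .
\end{equation}

A positive function $\chi$ on $[0,T]$ is \emph{admissible} if $\chi(t)\le\omega(|t-s|)\chi(s)$ for all $s,t$. This implies $|\chi'|\le\varsigma\chi$. Examples are $\omega^\theta$ for $0\le\theta\le1$, and $1/\omega(\tau+T-\cdot)$ for $\tau\ge0$. Let $\|\cdot\|_\chi$ be the norm of $L^2((0,T),\chi\d t)$, with values in any Hilbert space. By Young's inequality, convolution with $K$ or $K'$ is bounded for this norm, uniformly in $\chi$ and $T$. Furthermore,
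\begin{equation}\label{eq:coercive}
\la Lv,v\ra_\chi\ge\kappa\|v\|_\chi^2,\qquad\|L^{-1}v\|_\chi\le\kappa^{-1}\|v\|_\chi,\qquad\la L^{-1}v,v\ra_\chi\ge c\|v\|^2_\chi .
\end{equation}
Indeed, for $\chi=1$ the first inequality holds with $2\kappa$ by Plancherel's theorem. Conjugation by $\chi^{1/2}$ changes $L$ by an operator of norm at most $\int|K|(\omega^{1/2}-1)\le\kappa$. The other two inequalities follow from the first and the boundedness of $L$. We have $L^{-1}v=v+(L^{-1}K)*v$. Taking $\chi=\omega$ shows that $\int\omega|L^{-1}K|^2<\infty$, so $L^{-1}K\in L^1$. Hence $L^{-1}$ is also bounded on $L^\infty(\rbb^+)$.

Let $\theta_*=1$ in case (E) and $\theta_*=1-1/\beta$ in case (P). For $0\le\theta<\theta_*$ we have $\sum_n\omega(n)^{\theta-1}<\infty$, and we define
\[
\|(u,F)\|_{\theta,t}^2=\omega(t)^\theta\|u\|_H^2+\int_0^\infty\omega(t+\tau)^\theta\|F(\tau)\|_V^2\d\tau,\qquad\|\cdot\|_\theta=\|\cdot\|_{\theta,0}.
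\]
For fixed $\theta$ these are equivalent norms on a Hilbert space $\X_\theta$, and $\X_0=\X$. In $\X_\theta$ each $\B_R$ is bounded and the regular states are dense. Note that
\begin{equation}\label{eq:norms}
\|\cdot\|_{\theta,t}\ge\omega(t)^{(\theta-\theta')/2}\|\cdot\|_{\theta'}\quad(\theta'\le\theta),\qquad\|\cdot\|_{\theta,t}=\omega(t)^{\theta/2}\|\cdot\|_\theta\ \text{ in case (E)}.
\end{equation}

We begin with energy estimates for solutions $\rho\in L^2(0,T;V)$ of
\begin{equation}\label{eq:lin}
\rho'+AL\rho=AF+b,\qquad b\in L^2(0,T;H).
\end{equation}
Let $\xi(t)=(\rho(t),F_t)$ be the state built from $\rho$ as in \eqref{eq:state}. Young's inequality gives
\begin{equation}\label{eq:statebound}
\|\xi(t)\|^2_{\theta,t}\le\omega(t)^\theta\|\rho(t)\|_H^2+C\int_0^t\omega^\theta\|\rho\|_V^2+C\|\xi(0)\|_\theta^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
\textup{(1)} If $\la b,\rho\ra_H\le a\|\rho\|_H^2+\la f,\rho\ra_H$, then, for some constant $C_*\ge1$,
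\[
\|\xi(T)\|_\theta^2+\int_0^T\|\rho\|_V^2\le Ce^{C_*T}\Big(\|\xi(0)\|_\theta^2+\int_0^T\|f\|_H^2\Big).
\]
\textup{(2)} Suppose that $\la b,\rho\ra_H\le\frac\kappa4\|\rho\|_V^2+r(t)$ with $r\ge0$. Allow $\rho$ to be right-continuous with jumps $j_k\in H$ at the positive integers, and to solve \eqref{eq:lin} between them. Then, uniformly in $T$ and in admissible $\chi$,
\[
\chi(T)\|\rho(T)\|_H^2+\int_0^T\chi\|\rho\|_V^2\le C\Big(\chi(0)\|\rho(0)\|_H^2+\int_0^T\chi\big(\|F\|_V^2+r\big)+\sum_{k\le T}\chi(k)\|j_k\|_H^2\Big).
\]
If there are no jumps, then also $\|\xi(T)\|_{\theta,T}^2\le C\|\xi(0)\|_\theta^2+C\int_0^T\omega^\theta r$.
\end{lemma}

\begin{proof}
Between jumps, $\frac12\ddt\|\rho\|_H^2+\la L\rho,\rho\ra_V=\la F,\rho\ra_V+\la b,\rho\ra_H$. Part (1) follows from \eqref{eq:coercive} with $\chi=1$, Gronwall's lemma and \eqref{eq:statebound}.

For (2), multiply by $\chi$, integrate and use \eqref{eq:coercive}. The terms containing $\chi'$, $F$ and $b$ each use at most a quarter of $\kappa\int\chi\|\rho\|_V^2$. The jump at $k$ contributes at most $\chi(k)(\eps\|\rho(k-)\|_H^2+C_\eps\|j_k\|_H^2)$. Integrating the energy identity from $s$ to $k$ and averaging over $s\in(k-1,k)$, we find
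\[
\|\rho(k-)\|_H^2\le C\int_{k-1}^k\big(\|\rho\|_V^2+\|K*\rho\|_V^2+\|F\|_V^2+r\big).
\]
For small $\eps$, the terms in $\rho$ are therefore absorbed by the remaining quarter. The last assertion follows from \eqref{eq:statebound}.
\end{proof}

For pointwise bounds we use a change of unknown, of the kind employed by MacCamy \cite{Mac}, that makes the memory a term of order zero. A bounded function $u$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:mild}
\begin{gathered}
u=z+\zeta+y,\qquad z=F+K*u,\qquad\zeta=\zeta^w+e^{-tA}(u_0-F(0)),\\
y'+Ay=\f(u)-z'+f,\qquad y(0)=0 .
\end{gathered}
\end{equation}
Here $z'=F'+K(0)u+K'*u$.

\begin{lemma}\label{lem:bounds}
Let $\x\in\B_R$ and $\sup_k\|w_k\|_\Wbb\le R$, and let $u$ be a bounded solution of \eqref{eq:main} on $[0,T]$. For every admissible $\chi$,
\begin{equation}\label{eq:average}
\Big\|\int_0^T\chi u^2\d t\Big\|_\infty+\int_0^T\chi\|u\|_V^2\le C_R\Lambda_\chi,\qquad\Lambda_\chi:=\chi(0)+\int_0^T\chi\big(1+\|f\|_\infty^2\big).
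\end{equation}
For $t\le T$,
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le C_R\Lambda(t)^{q/2},\qquad\Lambda(t):=1+\int_0^t\frac{\|f(s)\|_\infty^2}{\omega(t-s)}\d s .
\end{equation}
Finally, if $n\le T$ is an integer and $\int_{n-j}^n\|f\|_\infty^2\le Rj$ for $j=1,\dots,n$, then $\Phi_\x(n)\in\B_{R'}$ for some $R'=R'(R)$.
\end{lemma}

\begin{proof}
The function $e=u-\zeta^w$ solves \eqref{eq:lin} with $F+K*\zeta^w$ in place of $F$ and with $b=\f(u)+f$. By \eqref{eq:zetabound}, \eqref{eq:mono} and Young's inequality, $\la b,e\ra_H\le C_R(1+\|f\|_\infty^2)$. So Lemma~\ref{lem:energy}(2) bounds the second term in \eqref{eq:average}.

For the first term put $v=L^{-1}y$. Like $y$, this function is bounded, lies in $H^1(0,T;H)\cap L^2(0,T;D(A))$, and vanishes at $t=0$. Since $u-v=L^{-1}(F+\zeta)$, we have $|u-v|\le C_R$. Applying $L^{-1}$ to the equation for $y$ gives
\[
v'+Av+L^{-1}\psi(v)=L^{-1}h,\qquad h:=\f(u)+\psi(v)-z'+f .
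\]
We now work at a fixed point $x\in\dom$, outside a null set. Because $\f\sim-\psi$, $q>1$ and $\|z'\|_\chi\le\|F'\|_\chi+C\|u\|_\chi$, we have for every $\eps>0$
\[
\|h\|_\chi^2\le\eps\|\psi(v)\|_\chi^2+C_{\eps,R}\Lambda_\chi .
\]
Let $\Psi(r)=\int_0^r\psi\ge0$. Since $q+1<2q$,
\[
\la v',\psi(v)\ra_\chi\ge-\int_0^T\chi'\Psi(v)\d t\ge-\eps\|\psi(v)\|_\chi^2-C_\eps\Lambda_\chi .
\]
Pair the equation with $\psi(v)$ and use \eqref{eq:coercive}. For small $\eps$ we obtain
\[
\int_0^T\chi\,\psi(v)Av\d t\le C_R\Lambda_\chi\qquad\text{a.e. in }\dom .
\]
The function $Y=\int_0^T\chi\Psi(v)\d t$ belongs to $V$. By convexity, $-\triangle\Psi(v)\le\psi(v)Av$ weakly, so $-\triangle Y\le C_R\Lambda_\chi$. The weak maximum principle gives $Y\le C_R\Lambda_\chi$. As $u^2\le C_R(1+\Psi(v))$, this proves \eqref{eq:average}.

Next, \eqref{eq:average} with $\chi=1/\omega(t-\cdot)$ and the Cauchy--Schwarz inequality show that $z+\zeta$ and $z'-K(0)u$ are bounded at time $t$ by $C_R\Lambda(t)^{1/2}$. For all real $y$ and $s$,
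\[
\operatorname{sgn}(y)\big(\f(y+s)-K(0)(y+s)\big)\le-|y|+C(1+|s|^q),
\]
as one sees by distinguishing whether $|y|\ge2|s|$. Kato's inequality and the parabolic maximum principle then yield
\[
\|y(t)\|_\infty\le\int_0^te^{-(t-s)}\big(C_R\Lambda(s)^{q/2}+\|f(s)\|_\infty\big)\d s .
\]
Since $\Lambda(s)\le\omega(t-s)\Lambda(t)\le e^{(t-s)/q}\Lambda(t)$, we get \eqref{eq:sup}.

For the last assertion take $\chi=1/\omega(\tau+n-\cdot)$ on $[0,n]$. This weight is increasing, so summation by parts and the hypothesis on $f$ give $\Lambda_\chi\le C_R\int_\tau^\infty\omega^{-1}$. In particular $\Lambda(n)\le C_R$, which bounds $u(n)$. By the Cauchy--Schwarz inequality, \eqref{eq:average} and \eqref{eq:tails}, the integral $\int_0^nK(n+\tau-s)u(s)\d s$ and its $\tau$-derivative are bounded in $V\cap L^\infty$ by $C_R\kb(\tau)$. Hence $\Phi_\x(n)\in\B_{R'}$.
\end{proof}

In place of a Lyapunov function we use times at which all backward averages of the noise are moderate. Similar sets of pasts appear in \cite{EMS}. Let
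\[
Z_k=\inf\big\{\|h\|_\Hbb^2:\ h\in\Hbb,\ \|w_k-h\|_\Wbb<1\big\}.
\]

\begin{definition}
An integer $n\ge0$ is \emph{$M$-calm} for $w$ if $Z_{n-1}+\dots+Z_{n-j}\le Mj$ for $j=1,\dots,n$. The set $\Sc(R,M)$ consists of all states $\Phi_\x(n)$ such that $\x\in\B_R$, the force satisfies $\int_0^n\|f\|_\infty^2\le R$, and $n$ is $M$-calm for the driving path.
\end{definition}

Write $w_k=\tilde w_k+h_k$ with $\|\tilde w_k\|_\Wbb<1$ and $\|h_k\|_\Hbb^2\le Z_k+1$, and move $Gh_k'$ into the force. Lemma~\ref{lem:bounds} then gives
\begin{equation}\label{eq:S}
\B_R\subset\Sc(R,M)\subset\B_{R'},\qquad R'=R'(R,M).
\end{equation}
Calmness is preserved under concatenation of paths. Thus a solution started in $\Sc(R,M)$, with $f=0$, is again in $\Sc(R,M)$ at each of its $M$-calm times.

\begin{lemma}\label{lem:calm}
Let $w$ be Brownian and $\eps>0$. If $M$ is large enough, then for every finite set $I\subset\mathbb N$,
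\[
\P(\text{no element of $I$ is $M$-calm})\le\eps^{|I|}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the standard normal distribution function. Borell's inequality \cite{Bor} states that if $U\subset\Wbb$ has Wiener measure $\mathcal N(s)$, then $U+\{\|h\|_\Hbb\le r\}$ has measure at least $\mathcal N(s+r)$. Applied to the open unit ball, it shows that the i.i.d.\ variables $Z_k$ satisfy $\E e^{cZ_k}<\infty$ for some $c>0$. Put $\delta=e^{-cM}\E e^{cZ_0}$.

Suppose that $I\neq\emptyset$ has no calm element. Let $n_1=\max I$, and choose $j_1$ violating the definition at $n_1$. Let $n_2$ be the largest element of $I$ not exceeding $n_1-j_1$, choose $j_2$ likewise, and continue until $I$ is exhausted. The intervals $(n_i-j_i,n_i]$ cover $I$, so $J=\sum j_i\ge|I|$. The index sets $[n_i-j_i,n_i)$ are disjoint, and the sum of the $Z_k$ over their union exceeds $MJ$. These sets are determined by $I$ and $(j_1,j_2,\dots)$, which leaves at most $2^J$ choices for given $J$. By Chebyshev's inequality the probability is at most $\sum_{J\ge|I|}(2\delta)^J\le(4\delta)^{|I|}$, once $\delta\le1/4$.
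\end{proof}

\section{Hypoellipticity}\label{sec:hypo}
The aim of this section is the following estimate. Its constant does not depend on time.

\begin{proposition}\label{prop:coupling}
Let $0\le\theta<\theta_*$ and $R>0$. For all $\x,\y\in\B_R$ and $n\in\mathbb N$ there is a coupling of two Brownian motions on $[0,n]$ such that the solutions they drive satisfy
\[
\E\big[1\wedge\|\Phi_\x(n)-\Phi_\y(n)\|_{\theta,n}\big]\le C_{R,\theta}\|\x-\y\|_\theta .
\]
\end{proposition}

We first describe one time step. Let $u$ be the solution on $[0,1]$ with regular initial state $\x$ and path $w\in\Wbb$. For $f\in L^2(0,1;H)$, let $e=\Gc f$ solve
\[
e'+ALe=\f'(u)e+f,\qquad e(0)=0 .
\]
With $\bar e(t)=\int_0^te(s)\d s$, the quantity that we control is
\[
\Tc e=\big(e(1),\bar e(1),\bar e\big)\in H\times V\times L^2(0,1;V).
\]
It bounds the contribution of $e$ to the memory, since integration by parts gives
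\begin{equation}\label{eq:memory}
\Big\|\int_0^1K(t-s)e(s)\d s\Big\|_V=\Big\|K(t-1)\bar e(1)+\int_0^1K'(t-s)\bar e(s)\d s\Big\|_V\le C\kk(t)\|\Tc e\|,\qquad t\ge1 .
\end{equation}
For $\ell=(\ell^1,\ell^2)\in\Y:=H\times L^2(0,1;V)$ and $h\in\Hbb$, we compare the linearized equation with a damped one:
\begin{equation}\label{eq:two}
\begin{aligned}
\rho'+AL\rho&=A\ell^2+\f'(u)\rho+Gh',&\rho(0)&=\ell^1,\\
\hat\rho'+AL\hat\rho&=A\ell^2+(\f'(u)-a)\hat\rho,&\hat\rho(0)&=\ell^1 .
\end{aligned}
\end{equation}
Then
\[
\Tc(\rho-\hat\rho)=\Cc\ell+\Ac h,\qquad\text{where}\quad\Cc\ell:=a\Tc\Gc\hat\rho,\quad\Ac h:=\Tc\Gc(Gh').
\]
By Lemma~\ref{lem:energy}(1), $\|\Ac\|^2+\|\Cc\|^2\le C_0$, with $C_0$ independent of $\x$ and $w$. The next lemma says that, as far as $\Tc$ can detect, the $m$ noisy directions do as well as arbitrary forces.

\begin{lemma}\label{lem:range}
For almost every $w\in\Wbb$ and every regular $\x$, the range of $\Tc\Gc$ is contained in the closure of the range of $\Ac$.
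\end{lemma}

A \emph{simple control} is a finite sum $U(w)=\sum_l\phi_l(w)S_l$. Here the $S_l:\Y\to\Hbb$ are bounded linear maps, and the $\phi_l:\Wbb\to\rbb$ are bounded smooth cylindrical functions with bounded derivatives.

\begin{lemma}\label{lem:control}
For all $R,\delta>0$ there is a Borel map $\x\mapsto U_\x$ from $\B_R$ to a finite set of simple controls such that
\[
\E\|\Cc(\x,w)+\Ac(\x,w)U_\x(w)\|^4\le\delta^2,\qquad\x\in\B_R .
\]
\end{lemma}

We postpone the proofs of these two lemmas and first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Let $\Phi$ be the solution started at a point of the segment $[\x,\y]\subset\B_R$, and let $\Fc_k=\sigma(w_0,\dots,w_{k-1})$. A number $\delta>0$ will be fixed in Step 2. Choose $M$ from Lemma~\ref{lem:calm} with $\eps=(\delta/C_0)^2$, then $R'$ from \eqref{eq:S}, and then controls from Lemma~\ref{lem:control} for $R'$ and $\delta$.

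Let $\rho$ solve the equation linearized along $\Phi$, with initial state $\xi(0)=\y-\x=:(\rho(0),F)$ and force $Gh_k'(\cdot-k)$ on $[k,k+1]$. The $h_k$ are defined recursively. If $\xi(k)=(\rho(k),F_k)$ is the state of $\rho$, we put $\ell_k=(\rho(k),F_k|_{[0,1]})\in\Y$ and
\[
h_k=U_{\Phi(k)}(w_k)\ell_k\ \text{ if $k$ is $M$-calm},\qquad h_k=0\ \text{ otherwise}.
\]
Each $\ell_k$ is bounded and $\Fc_k$-measurable.

\emph{Step 1: a renewal inequality.} On $[k,k+1)$ let $\hat\rho$ be the damped solution in \eqref{eq:two} with data $\ell_k$. Put $e=\rho-\hat\rho$ and $\eps_k=\|\Tc e(k+\cdot)\|$. On the whole half-line, $\hat\rho$ solves \eqref{eq:lin} with $\la b,\hat\rho\ra_H\le0$, with a jump of norm at most $\eps_k$ at time $k+1$, and with $F$ replaced by
\[
\tilde F(t)=F(t)+\sum_{k+1\le t}\int_k^{k+1}K(t-s)e(s)\d s .
\]
By \eqref{eq:memory} and the Cauchy--Schwarz inequality,
\[
\|\tilde F(t)\|_V^2\le2\|F(t)\|_V^2+C\sum_{k+1\le t}\frac{\eps_k^2}{\omega(t-k)}.
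\]
For $\tau<1$ we have $F_n(\tau)=\tilde F(n+\tau)+\int_0^nK(n+\tau-s)\hat\rho(s)\d s$. Also $\rho(n)=\hat\rho(n)$. Hence
\[
\|\ell_n\|^2\le\|\hat\rho(n)\|_H^2+C\int_0^n\frac{\|\hat\rho(s)\|_V^2}{\omega(n-s)}\d s+2\int_n^{n+1}\|\tilde F\|_V^2 .
\]
Lemma~\ref{lem:energy}(2) with $\chi=1/\omega(n-\cdot)$ now gives
\begin{equation}\label{eq:renewal}
\|\ell_n\|^2\le b_n+\sum_{k<n}r_{n-k}\eps_k^2,
\end{equation}
with the deterministic coefficients
\[
b_n=C\frac{\|\rho(0)\|_H^2}{\omega(n)}+C\int_0^{n+1}\frac{\|F(t)\|_V^2}{\omega(n+1-t)}\d t,\qquad r_j=C\sum_{i=0}^j\frac1{\omega(i)\omega(j-i)} .
\]
These constants do not depend on $\delta$, $M$ or the controls. Since $\omega$ is submultiplicative and $\sum\omega(n)^{\theta-1}<\infty$,
\[
\sum_n\omega(n)^\theta b_n\le C\|\xi(0)\|_\theta^2,\qquad\bar r:=\sum_j\omega(j)^\theta r_j<\infty .
\]

\emph{Step 2: summation.} We have $\eps_k^2\le\Theta_k\|\ell_k\|^2$, where $\Theta_k=\|\Cc+\Ac U_{\Phi(k)}\|^2$, evaluated at $(\Phi(k),w_k)$, if $k$ is calm, and $\Theta_k=C_0$ otherwise. Calmness of $k$ is $\Fc_k$-measurable, and $\E[\Theta_k^2\mathbf 1_{\{k\text{ calm}\}}\mid\Fc_k]\le\delta^2$. Given a finite set $I$, we split according to its subset $J$ of non-calm elements. The Cauchy--Schwarz inequality and successive conditioning give
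\[
\E\prod_{k\in I}\Theta_k\le\sum_{J\subset I}C_0^{|J|}\,\P(\text{no element of $J$ is calm})^{1/2}\,\delta^{|I\setminus J|}\le(2\delta)^{|I|}.
\]
Iterating \eqref{eq:renewal}, we obtain
\[
\|\ell_n\|^2\le\sum_{j\ge0}\ \sum_{k_0<\dots<k_j=n}b_{k_0}\prod_{i<j}r_{k_{i+1}-k_i}\Theta_{k_i}.
\]
With the choice $\delta=1/(4\bar r)$, it follows that
\begin{equation}\label{eq:sum}
\sum_n\omega(n)^\theta\,\E\|\ell_n\|^2\le C\|\xi(0)\|_\theta^2\sum_{j\ge0}(2\delta\bar r)^j\le C\|\xi(0)\|_\theta^2 .
\end{equation}
Since $\|h_k\|_\Hbb\le C_R\|\ell_k\|$, Lemma~\ref{lem:energy}(1) gives $\int_k^{k+1}\|\rho\|_V^2\le C_R\|\ell_k\|^2$. By \eqref{eq:statebound} and \eqref{eq:sum},
\begin{equation}\label{eq:residual}
\E\|\xi(n)\|_{\theta,n}^2\le C_R\|\xi(0)\|_\theta^2 .
\end{equation}

\emph{Step 3: integration by parts.} The state $\Phi(n)\in\X_\theta$ is a $C^1$ function of the position on the segment and of the blocks (Appendix~\ref{app:wp}). Its derivatives along $\xi(0)$ and along Cameron--Martin directions are bounded, by Lemma~\ref{lem:energy}(1). By linearity,
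\[
\xi(n)=D_\x\Phi(n)\xi(0)+\sum_{k<n}D_{w_k}\Phi(n)h_k .
\]
We can write $h_k=\sum_l\phi_l(w_k)h_{k,l}$, with a fixed finite family $(\phi_l)$ and $\Fc_k$-measurable $h_{k,l}\in\Hbb$ of norm at most $C_R\|\ell_k\|$. Set
\[
N_k=\sum_l\Big(\phi_l(w_k)\int_0^1h_{k,l}'\cdot\mathrm dw_k-D\phi_l(w_k)h_{k,l}\Big).
\]
This variable is $\Fc_{k+1}$-measurable, $\E[N_k\mid\Fc_k]=0$, and $\E N_k^2\le C_R\E\|\ell_k\|^2$.

Let $\Xi:\X_\theta\to[0,1]$ be $C^1$ and $1$-Lipschitz for $\|\cdot\|_{\theta,n}$. Gaussian integration by parts in each $w_k$, with the other blocks frozen, gives
\[
\E\big[D\Xi(\Phi(n))D_\x\Phi(n)\xi(0)\big]=\E\big[D\Xi(\Phi(n))\xi(n)\big]-\E\Big[\Xi(\Phi(n))\sum_{k<n}N_k\Big].
\]
The $N_k$ are orthogonal, so \eqref{eq:sum} and \eqref{eq:residual} bound the right side by $C_R\|\xi(0)\|_\theta$. Integration along the segment yields $|P_n\Xi(\x)-P_n\Xi(\y)|\le C_R\|\x-\y\|_\theta$. Finite-dimensional projection and mollification remove the assumption that $\Xi$ is $C^1$. Kantorovich duality then provides the required coupling of the two states. We lift it to the paths by disintegrating Wiener measure over $\Phi_\x(n)$ and over $\Phi_\y(n)$.
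\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:range}]
For fixed $t$, Blumenthal's zero-one law shows that almost surely every vector of $\rbb^m$ is a limit point of the sequence $2^{n/2}(w(t+2^{-n})-w(t))$. By Fubini's theorem, almost every $w$ has this property for a.e.\ $t\in(0,1)$. We fix such a $w$, which is also H\"older continuous of every order less than $1/2$. The rest of the proof is deterministic, and local spaces refer to the time interval $(0,1)$.

\emph{Step 1: slow functions.} Call a Hilbert-valued function $v$ \emph{slow} if $2^{n/2}\|v(t+2^{-n})-v(t)\|\to0$ for a.e.\ $t$. Every $v\in H^{1/2}_{\rm loc}$ is slow. Indeed, after a cutoff, Plancherel's theorem gives
\[
\int\sum_n2^n\|v(t+2^{-n})-v(t)\|^2\d t\le C\|v\|_{H^{1/2}}^2 .
\]
We shall use the following criterion.
\begin{itemize}
\item[($*$)] Let $\pi\in L^2_{\rm loc}(V)$ solve $\pm\pi'+A\pi=b+r$. Suppose that $r\in L^2_{\rm loc}(V)$ and that $b$ is locally H\"older in $H$ of every order less than $1/2$. Then $A^{1-\eps}\pi$ is slow in $H$ for $0<\eps<1/2$.
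\end{itemize}
A cutoff in time preserves these hypotheses, so we may assume compact support. Then $b\in H^{1/2-\eps}(\rbb;H)$. Taking the Fourier transform in time and using
\[
\frac{|\tau|^{1/2}\lambda^{1-\eps}}{|\lambda\pm i\tau|}\le\min\big\{|\tau|^{1/2-\eps},\lambda^{1/2-\eps}\big\},
\]
we get $A^{1-\eps}\pi\in H^{1/2}(\rbb;H)$. This proves ($*$).

\emph{Step 2: regularity of $u$.} In \eqref{eq:mild}, the terms $z$, $y$ and $e^{-tA}(u_0-F(0))$ belong to $H^1_{\rm loc}(H)$. Moreover,
\[
\zeta^w(t)-Gw(t)=-A^{1-\eps_0}\int_0^te^{-(t-s)A}A^{\eps_0}Gw(s)\d s
\]
is slow by ($*$). Hence $u-Gw$ is slow in $H$.

Also, $u$ is locally H\"older in $L^\infty$ of every order less than $1/2$. Indeed, $z$ is Lipschitz in $L^\infty$, and \eqref{eq:heat} takes care of $y$ and of the initial term. For $\zeta^w$, formula \eqref{eq:zeta} gives $\|\zeta^w(t)\|_\infty\le C_\eps\|w\|_{C^\eps}$ for all $\eps>0$. We apply this to $w-w(\cdot-s)$, with $w$ extended by zero to negative times.

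\emph{Step 3: the adjoint equation.} Let $\eta=(\eta_1,\eta_2,\eta_3)$ be orthogonal to the range of $\Ac$. We must show that it is orthogonal to the range of $\Tc\Gc$. We have
\[
\la\Tc e,\eta\ra=\la e(1),\eta_1\ra_H+\int_0^1\la e,\Gamma\ra_V\d t,\qquad\Gamma(t):=\eta_2+\int_t^1\eta_3(s)\d s .
\]
The choice of $\Tc$ ensures that $\Gamma\in H^1(0,1;V)$. Let $p\in C([0,1];H)\cap L^2(0,1;V)$ solve
\begin{equation}\label{eq:adjoint}
-p'+A\pi=\f'(u)p,\quad p(1)=\eta_1,\qquad\pi(t):=p(t)-\int_t^1K(s-t)p(s)\d s-\Gamma(t).
\end{equation}
After time reversal, this is an equation of the form \eqref{eq:two}. Differentiating $\la\Gc f,p\ra_H$ gives
\[
\la\Tc\Gc f,\eta\ra=\int_0^1\la f,p\ra_H\d t .
\]
Thus $\la g_j,p\ra_H\equiv0$ for all $j$, and it suffices to prove that $p\equiv0$.

Since $p-\pi\in H^1(0,1;V)$, we have $-\pi'+A\pi=\f'(u)p+r$ with $r\in L^2(0,1;V)$. By parabolic regularity, $\pi$ and $p$ lie in $H^1_{\rm loc}(H)$. In particular $p$ is slow and locally $\frac12$-H\"older in $H$. By Step 2, criterion ($*$) applies with $b=\f'(u)p$. Therefore $\la A\pi,h\ra_H$ is slow for every H\"older function $h$ on $\overline\dom$.

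\emph{Step 4: generating new directions.} Let $\phi$ be smooth and $h\in L^\infty$. We claim that
\begin{equation}\label{eq:bracket}
\la\phi(u)h,p\ra_H\text{ is slow}\quad\Longrightarrow\quad\la\phi'(u)g_jh,p\ra_H\equiv0\ \text{ for all }j .
\end{equation}
Fix $j$. At a.e.\ $t$ there is a subsequence along which $2^{n/2}(w(t+2^{-n})-w(t))$ tends to the $j$-th coordinate vector. Recall that $p$ and $u-Gw$ are slow, and that $u$ and $G$ are bounded. Along this subsequence, $2^{n/2}$ times the increment of $\la\phi(u)h,p\ra_H$ therefore tends to $\la\phi'(u(t))g_jh,p(t)\ra_H$. This quantity vanishes for a.e.\ $t$, and by continuity for all $t$.

Let $\mathcal Z$ be the space of H\"older functions $h$ with $\la h,p\ra_H\equiv0$. For $h\in\mathcal Z$, equation \eqref{eq:adjoint} gives $\la\f'(u)h,p\ra_H=\la A\pi,h\ra_H$, which is slow. Repeated use of \eqref{eq:bracket} shows that all derivatives of positive order of
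\[
\nu\mapsto\la\f'(u(t)+G\nu)h,p(t)\ra_H
\]
vanish at $\nu=0$. Since $u$ and $G$ are bounded, this function is real analytic on $\rbb^m$. Hence it is constant. Replace $\nu$ by $s\nu$, divide by $s^{q-1}$ and let $s\to\infty$. Assumption~\ref{a:phi} and dominated convergence give
\[
|G\nu|^{q-1}h\in\mathcal Z\qquad\text{for all }h\in\mathcal Z,\ \nu\in\rbb^m .
\]

\emph{Step 5: conclusion.} The functions $v\mapsto|v\cdot\nu|^{q-1}$ separate the points of $\rbb^m/\{\pm1\}$, and $g_j\in\mathcal Z$. By the Stone--Weierstrass theorem, the image of the signed measure $g_jp(t)\d x$ under the map $x\mapsto\pm G(x)$ is zero. This map is injective on a set of full measure. Any compact subset $S$ of that set agrees, up to a null set, with the preimage of its image. So $\int_Sg_jp(t)\d x=0$ for all such $S$, and $g_jp(t)=0$ a.e. As $G\ne0$ a.e., we conclude that $p\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
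Give $\B_R$ the weak topology of $\X$, which makes it compact and metrizable. We first show that $\Ac$ and $\Cc$ are continuous in operator norm on $\B_R\times\Wbb$. Let $(\x_i,w_i)\to(\x,w)$, with $\x_i=(u_{0,i},F_i)$. Then $F_i\to F$ in $C([0,1];H)$ by the Arzel\`a--Ascoli theorem, and $F_i'\rightharpoonup F'$ in $L^2(0,1;H)$. The data enter \eqref{eq:mild} through
\[
F(t)+\zeta(t)-\int_0^te^{-(t-s)A}F'(s)\d s .
\]
Since $e^{-tA}$ is compact, these terms converge in $H$, boundedly, for each $t>0$. The solutions $u_i$ are uniformly bounded by \eqref{eq:sup}, so Gronwall's lemma gives $u_i\to u$ in $L^2(0,1;H)$. Thus multiplication by $\f'(u_i)-\f'(u)$ tends to zero strongly on $L^2(0,1;H)$. By the Aubin--Lions lemma, $\Gc$ and the map $\ell\mapsto\hat\rho$ are compact with values in that space. Hence
\[
\Gc_i-\Gc=\Gc_i\big(\f'(u_i)-\f'(u)\big)\Gc\to0
\]
in norm, as operators into $C([0,1];H)\cap L^2(0,1;V)$. The same argument applies to $\ell\mapsto\hat\rho$. This proves the continuity, and it also shows that $\Cc$ is compact.

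Fix $\x$ and put $U^\eps=-\Ac^*(\Ac\Ac^*+\eps)^{-1}\Cc$. Then $\Cc+\Ac U^\eps=\eps(\Ac\Ac^*+\eps)^{-1}\Cc$. As $\eps\to0$, the contractions $\eps(\Ac\Ac^*+\eps)^{-1}$ tend strongly to zero on the closure of the range of $\Ac$. By Lemma~\ref{lem:range} and the compactness of $\Cc$, we get $\|\Cc+\Ac U^\eps\|\to0$ almost surely, and so in $L^4$.

For fixed $\eps$, $U^\eps$ is a bounded continuous function of $w$ with values in the separable space of compact operators from $\Y$ to $\Hbb$. It is therefore an $L^4$ limit of simple controls. So some simple control $U$ satisfies $\E\|\Cc+\Ac U\|^4<\delta^2$ at $\x$. By dominated convergence, the same $U$ works in a neighborhood of $\x$. Finitely many such neighborhoods cover $\B_R$.
\end{proof}

\section{Ergodicity}\label{sec:ergodicity}
Proposition~\ref{prop:coupling} is useful for nearby states. The next lemma brings distant states together.

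\begin{lemma}\label{lem:sync}
There is $\nu\in\rbb^m$ such that, for all $R>0$ and $\theta<\theta_*$, two solutions driven by the same path satisfy $\|\Phi_\x(n)-\Phi_\y(n)\|_\theta\to0$ as $n\to\infty$. The convergence is uniform over $\x,\y\in\B_R$ and over paths with $\|w_k-\nu t\|_\Wbb<1$ for all $k$.
\end{lemma}

Let $w$ and $\tilde w$ be Brownian motions, coupled in any way, and let $n,\tilde n\ge0$. Let $\sigma$ be the least $j\ge0$ such that $n+j$ is $M$-calm for $w$ and $\tilde n+j$ is $M$-calm for $\tilde w$. If $\sigma\ge j$, then for one of the two paths at least half of the first $j$ candidate times are not calm. Lemma~\ref{lem:calm} gives $\P(\sigma\ge j)\le2^{j+1}\eps^{j/2}$. We fix once and for all $M\ge|\nu|^2$ so large that, for all couplings and all $n,\tilde n$,
\begin{equation}\label{eq:wait}
\E e^{C_*\sigma}\le C .
\end{equation}

Let $\gamma$ be as in Theorem~\ref{thm:main}. In case (E) we take $\varsigma\le\gamma$ and $\theta=1/2$. In case (P) we take $\beta$ and $\theta<\theta_*$ with $\beta\theta/2>\gamma$. This is possible because $\beta\theta_*=\beta-1$ can be arbitrarily close to $2\alpha-3$. Set
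\[
D_t(\x,\y)=\W(P_t(\x,\cdot),P_t(\y,\cdot))\ \text{ for }t\ge0,\qquad D_t=1\ \text{ for }t<0 .
\]

\begin{lemma}\label{lem:merge}
For $\x,\y\in\Sc(R,M)$ and $t\ge0$ we have $D_t(\x,\y)\le C_R\rate(t)$. Here $\rate(t)=e^{-ct}$ with $c=c(R)>0$ in case \textup{(E)}, and $\rate(t)=(1+t)^{-\gamma}$ in case \textup{(P)}.
\end{lemma}

Both lemmas are proved at the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: existence.} Let $\hat\Phi$ start from $0$ with an adapted force satisfying $\int_0^n\|f\|_\infty^2\le R$, and switch the force off at time $n$. At that time, start a second solution from $0$ with the same noise increments. After the waiting time $\sigma$ both are in $\Sc(R,M)$. The strong Markov property, Lemma~\ref{lem:merge} and \eqref{eq:wait} give, with a smaller $c$ if necessary,
\begin{equation}\label{eq:forced}
\W\big(\mathrm{Law}(\hat\Phi(n))P_l,P_l(0,\cdot)\big)\le C_R\rate(l),\qquad n,l\in\mathbb N .
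\end{equation}
For $f=0$, this shows that $(P_l(0,\cdot))_{l\in\mathbb N}$ is Cauchy. Its limit $\mu$ satisfies $\mu P_1=\mu$ and $\W(P_l(0,\cdot),\mu)\le C\rate(l)$.

\emph{Step 2: arbitrary initial states.} We use an auxiliary process as in \cite[Section 5]{N}. Choose $N$ with $a\le\kappa\lambda_N/4$, and let $\Pi_N$ be the projection onto $e_1,\dots,e_N$. Let $u$ start from a regular $\x$. Let $\hat u$ start from $0$, with the same noise and the force
\[
f=a\mathbf 1_{\{t\ge n_0\}}\Pi_N(u-\hat u).
\]
The difference $\rho=u-\hat u$ solves \eqref{eq:lin}. For $t\ge n_0$ we have $\la b,\rho\ra_H\le a\|(I-\Pi_N)\rho\|_H^2\le\frac\kappa4\|\rho\|_V^2$. For $t<n_0$ we have $\la b,\rho\ra_H\le C$ by \eqref{eq:mono}. Also $\|f\|_\infty\le C\|\rho\|_H$. With Lemma~\ref{lem:energy}, these bounds show that the construction in Appendix~\ref{app:wp} yields $\hat u$ for all times.

Take first $n_0=0$. Lemma~\ref{lem:energy}(2) gives $\int_0^\infty\|f\|_\infty^2\le C\|\x\|_\X^2$. Once the difference quotient of $\f$ is regarded as a given potential, the equation for $\rho$ is linear. We may thus split its initial state as $(\x-\y)+\y$, with $\y\in\X_\theta$, and apply the lemma to each part. Together with \eqref{eq:Lip}, \eqref{eq:norms} and \eqref{eq:forced}, this gives
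\[
\W(P_{n+l}(\x,\cdot),\mu)\le Ce^{Cl}\big(\|\x-\y\|_\X+\omega(n)^{-\theta/2}\|\y\|_\theta\big)+C_R\rate(l)\qquad\text{if }C\|\x\|_\X^2<R .
\]
By density the inequality extends to all such $\x\in\X$. Let $n\to\infty$, then $\y\to\x$, and then $l\to\infty$. We obtain $P_n(\x,\cdot)\to\mu$ for every $\x\in\X$.

So $\mu$ is the only invariant probability measure of $P_1$. Since $\mu P_t$ is also invariant for $P_1$, we have $\mu P_t=\mu$. By \eqref{eq:Lip}, $\W(P_t(\x,\cdot),\mu)\le C\W(P_{\lfloor t\rfloor}(\x,\cdot),\mu)$. This proves the first assertion. The upper bound in (2) follows from Lemma~\ref{lem:merge} and Step 1, because $\B_R\subset\Sc(R,M)$.

\emph{Step 3: case \textup{(E)}.} Now take $n_0=\lceil C\log(2+\|\x\|_\theta)\rceil$. Lemma~\ref{lem:energy}(2) and \eqref{eq:norms} give $\|\Phi_\x(n_0)-\hat\Phi(n_0)\|_\theta\le C$. Restarting at $n_0$, we get $\int_0^\infty\|f\|_\infty^2\le C$ and $\|\Phi_\x(n)-\hat\Phi(n)\|_\X\le Ce^{-c(n-n_0)}$, with constants independent of $\x$. Hence
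\[
\W(P_{n+l}(\x,\cdot),\mu)\le Ce^{Cl-c(n-n_0)}+Ce^{-cl},\qquad n\ge n_0 .
\]
Choosing $l$ to be a small fraction of $n-n_0$, we find $\W(P_t(\x,\cdot),\mu)\le Ce^{-c(t-n_0)}$. Since $\W\le1$, we may decrease $c$ until $e^{cn_0}\le C(1+\|\x\|_\theta)$. This proves (1) for regular $\x$, and in general by density.

\emph{Step 4: the lower bound.} Let $B,t\ge1$, and test with $\Xi(u,F)=1\wedge\|F\|_{L^2(Bt,\infty;V)}$. For initial states in $\B_R$, estimate \eqref{eq:average} and the splitting of $w$ used for \eqref{eq:S} give $\E\int_0^t\|u\|_V\le C_Rt$. So the integral term of \eqref{eq:state} has expected norm at most $C_RB^{-1}(Bt)^{3/2-\alpha}$ in $L^2(Bt,\infty;V)$. For $\x=(0,\kb\phi)\in\B_R$ with $\phi\ne0$, the term $F(t+\cdot)$ has norm at least $c(Bt)^{3/2-\alpha}$ there. Fixing $B$ large, we get $D_t(\x,0)\ge ct^{3/2-\alpha}$. The triangle inequality finishes the proof.
\end{proof}

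\begin{proof}[Proof of Corollary~\ref{cor}]
Formula \eqref{eq:F} defines a linear map $\iota(u,\eta)=(u,F)$. Since $K(\tau+s)\le e^{-\delta_K\tau}K(s)$ and $K(s)\le C\int_s^\infty K$, we have $\|F(\tau)\|_V\le Ce^{-\delta_K\tau}\|\eta\|_\Mc$. The solutions of \cite{N} are unique, depend continuously on $\x\in\Hc$, and have second moments at most $C(1+\|\x\|_\Hc^2)$ \cite[Proposition 3.6, Remark 3.7, Lemma 4.1]{N}. For smooth compactly supported data they coincide with ours. By continuity, $\iota$ intertwines the two dynamics for all data.

By Lemma~\ref{lem:energy}(1), two solutions with the same noise are at time $s$ at $\Hc$-distance at most $Ce^{Cs}\|\iota\x-\iota\y\|_\X+e^{-\delta_Ks/2}\|\x-\y\|_\Hc$. Couple two solutions up to time $t$ so that their images under $\iota$ are optimally coupled, and use the same noise afterwards. Theorem~\ref{thm:main}(1) with $\gamma=\delta_K/2$ gives
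\[
\W_\Hc\big(P^\Hc_{t+s}(\x,\cdot),P^\Hc_{t+s}(\y,\cdot)\big)\le C(1+\|\x\|_\Hc+\|\y\|_\Hc)\big(e^{Cs-ct}+e^{-\delta_Ks/2}\big).
\]
Take $s$ to be a small multiple of $t$. Integrating $\y$ against $P^\Hc_r(\x,\cdot)$, $r\ge0$, shows that $P_t^\Hc(\x,\cdot)$ is Cauchy at the asserted rate. The limit does not depend on $\x$, so it is the unique invariant probability measure.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Write $\Sc=\Sc(R,M)$; all constants may depend on $R$. By \eqref{eq:S}, \eqref{eq:Lip} and Proposition~\ref{prop:coupling} with exponent $0$,
\begin{equation}\label{eq:unif}
D_t(\x,\y)\le C_1\|\x-\y\|_\X,\qquad\x,\y\in\Sc,\ t\ge0 .
\end{equation}
A \emph{move of length $n$} from $(\x,\y)\in\Sc^2$ is the following procedure. We couple the two Brownian motions on $[0,n]$. We then give them common independent increments until the first time $T=n+\sigma$ that is calm for both. The resulting pair $(\x',\y')$ lies in $\Sc^2$. By the strong Markov property and \eqref{eq:wait},
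\begin{equation}\label{eq:move}
D_t(\x,\y)\le\E D_{t-T}(\x',\y')\quad(t\in\rbb),\qquad\E e^T\le Ce^n .
\end{equation}
Let $\|\cdot\|_*$ be $\|\cdot\|_\theta$ in case (E) and $\|\cdot\|_\X$ in case (P). Put
\[
\delta_n=\omega(n)^{-\theta/2},\qquad d_n(\x,\y)=\big(1\wedge\delta_n^{-1}\|\x-\y\|_*\big)^{1/2}.
\]
We use two kinds of moves. They play the roles of contraction and smallness in the weak Harris theorem of \cite{HMS}.

Move I uses the coupling of Proposition~\ref{prop:coupling}. By \eqref{eq:norms}, at time $n$ we have $\E d_n^2\le C\|\x-\y\|_\theta$. During the wait, $d_n$ grows by a factor of at most $Ce^{C_*\sigma/4}$, by Lemma~\ref{lem:energy}(1). The Cauchy--Schwarz inequality and \eqref{eq:wait} give
\begin{equation}\label{eq:moveI}
\E d_n(\x',\y')\le C_2\|\x-\y\|_\theta^{1/2},\qquad\text{with $C_2$ independent of $n$.}
\end{equation}

Move II uses identical paths. With positive probability, $\|w_k-\nu t\|_\Wbb<1$ for all $k<n$. On this event $Z_k\le|\nu|^2\le M$ for $k<n$, so $\sigma=0$. By Lemma~\ref{lem:sync}, for each $\delta>0$ there are a length and an $\eps>0$ such that $\P(\|\x'-\y'\|_\theta\le\delta)\ge\eps$ for all $\x,\y\in\Sc$.

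\emph{Case \textup{(E)}.} Fix $n$ with $C_2\delta_n^{1/2}\le1/2$. If $d_n(\x,\y)<1$, use Move I. Otherwise use Move II with $\delta=\delta_n/4$. In both cases $\E d_n(\x',\y')\le(1-\eps/2)d_n(\x,\y)$, and $\E e^T\le B$ for a fixed $B$. We claim that
\[
D_t\le C(1-\eps/2)^kd_n+B^ke^{-t}\qquad\text{on }\Sc^2,\quad t\in\rbb,\ k\ge0 .
\]
For $k=0$ this follows from \eqref{eq:unif} and $D_t\le1$, and \eqref{eq:move} gives the induction step. It remains to take $k=\lfloor ct\rfloor$ with $c$ small.

\emph{Case \textup{(P)}.} Use Move II with $\delta=(2C_2)^{-2}$, and let $n$ be arbitrary. Suppose that
\begin{equation}\label{eq:induct}
D_t\le C_1\delta_n+a_1+a_2e^{-t}\qquad\text{on }\Sc^2,\quad t\in\rbb,
\end{equation}
for some $a_1\ge0$ and $a_2\ge1$. This is true for $a_1=a_2=1$. If $\|\x-\y\|_\theta\le\delta$, then by \eqref{eq:moveI} Move I achieves $\|\x'-\y'\|_\X<\delta_n$ with probability at least $1/2$. On that event \eqref{eq:unif} gives $D_{t-T}(\x',\y')\le C_1\delta_n+e^{T-t}$. For such pairs, \eqref{eq:induct} therefore holds with $(a_1/2,Ce^na_2)$. Applying \eqref{eq:move} to Move II, we get \eqref{eq:induct} on all of $\Sc^2$ with $((1-\eps/2)a_1,Be^na_2)$. Here $B$ and $\eps$ do not depend on $n$. After $k$ iterations,
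\[
D_t\le C_1\delta_n+(1-\eps/2)^k+B^ke^{kn-t}.
\]
For large $t$ take $k=\lceil(\log t)^2\rceil$ and $n=\lfloor t/(2k)\rfloor$. Since $\delta_n\le Cn^{-\beta\theta/2}$ and $\beta\theta/2>\gamma$, the right side is $O(t^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sync}]
The function $\f$ is decreasing outside a compact interval and tends to $\mp\infty$ at $\pm\infty$. So there is $r_0$ such that $(\f(r)-\f(r'))(r-r')\le0$ whenever $|r|\ge r_0$ and $r'\in\rbb$. By the H\"older and Sobolev inequalities, there is $\eps_1>0$ such that $a\int_S\rho^2\le\frac\kappa4\|\rho\|_V^2$ whenever $|S|\le\eps_1$. We shall find $\nu$, independent of $R$, and $T_0=T_0(R)$ such that the solutions in the statement satisfy
\begin{equation}\label{eq:large}
\big|\{x:|u(t,x)|<r_0\}\big|\le\eps_1,\qquad t\ge T_0 .
\end{equation}
Granting this, Lemma~\ref{lem:energy}(2) applies with $r=0$ to the difference of two solutions after time $T_0$, and part (1) applies before. For $\theta<\theta'<\theta_*$, \eqref{eq:norms} then gives
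\[
\|\Phi_\x(T_0+t)-\Phi_\y(T_0+t)\|_\theta\le C_R\,\omega(t)^{(\theta-\theta')/2},
\]
which proves the lemma.

Since $G\ne0$ a.e., Fubini's theorem provides $\nu_0$ such that $g=G\nu_0\ne0$ a.e. Let $\bar u=\psi^{-1}(g)$, and let $\eps\in(0,1)$. Below, $c$ and $C$ do not depend on $\eps$, $s$ or $R$. Choose $\phi\in C_c^\infty(\dom)$ with
\[
\|\phi-\bar u\|_H\le\eps,\qquad\int_\dom|\psi(\phi)-g|^{1+1/q}\le\eps .
\]
Take $\nu=s^q\nu_0$ with $s$ large, and write $w=\nu t+\tilde w$. By \eqref{eq:zetabound}, $\zeta^{\tilde w}$ is bounded by $C$ in $V\cap L^\infty$. The function $e=u-\zeta^{\tilde w}-s\phi$ solves
\[
e'+ALe=A\tilde F+b,\qquad\tilde F=F+K*\zeta^{\tilde w}-sL\phi,\qquad b=\f(u)+s^qg .
\]
As $s\to\infty$, we have $s^{-q}\f(\zeta^{\tilde w}+s\phi)\to-\psi(\phi)$ uniformly, and $s^2=o(s^{q+1})$. For $s$ large depending on $\eps$ and $\phi$, \eqref{eq:mono} and Young's inequality therefore give
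\[
\la b,e\ra_H\le C\eps s^{q+1}-c\|e\|_H^{q+1},\qquad\|\tilde F(t)\|_V^2\le\eps s^{q+1}+2R^2\kb(t)^2 .
\]
By Lemma~\ref{lem:energy}(2) with $\chi=1/\omega(t-\cdot)$, for $t$ large depending on $R$, $s$ and $\phi$,
\[
\|(K*e)(t)\|_V^2\le C\int_0^t\chi\|e\|_V^2\le C\eps s^{q+1}.
\]
For these $t$, the energy identity yields
\[
\ddt\|e\|_H^2\le\tfrac12\|K*e+\tilde F\|_V^2+2\la b,e\ra_H\le C\eps s^{q+1}-c\|e\|_H^{q+1}.
\]
Hence $\|u(t)/s-\bar u\|_H\le C\eps^{1/(q+1)}$ for $t\ge T_0(R)$. If $r_0/s\le\delta$, Chebyshev's inequality bounds the measure in \eqref{eq:large} by
\[
|\{|\bar u|\le2\delta\}|+C\delta^{-2}\eps^{2/(q+1)}.
\]
We choose first $\delta$, then $\eps$, and then $s$, and obtain \eqref{eq:large}.
\end{proof}

\appendix
\section{Well-posedness}\label{app:wp}
\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $\mathbb B_T=C([0,T];H)\cap L^\infty((0,T)\times\dom)$, with the $L^\infty$ norm. System \eqref{eq:mild} is the fixed point equation
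\begin{equation}\label{eq:fixed}
u=F+K*u+\zeta+\int_0^te^{-(t-s)A}\big(\f(u)-F'-K(0)u-K'*u+f\big)\d s
\end{equation}
in $\mathbb B_T$. For small $T$, the right side is a contraction on a ball. The fixed point satisfies $u=L^{-1}(F+\zeta+y)\in L^2(0,T;V)$, so it is a weak solution of \eqref{eq:main}. Conversely, for a bounded weak solution, $u-z$ solves a heat equation, and this gives \eqref{eq:fixed}. Lemma~\ref{lem:energy}(1) yields uniqueness and \eqref{eq:Lip}.

By \eqref{eq:state}, $u(t+\cdot)$ solves \eqref{eq:main} with initial state $\Phi_\x(t)$ and the shifted path and force. By \eqref{eq:average}, \eqref{eq:sup} and $\kk\le\kb$, the states remain in a fixed $\B_R$ on any bounded interval of existence. The local construction can therefore be repeated with a uniform step, and the solution is global. The same restart property gives the Markov property.
\end{proof}

In Section~\ref{sec:hypo} we also used differentiability. For regular $\x$ and $\y$, start the solution at $\x+s(\y-\x)$. The right side of \eqref{eq:fixed} is then a $C^1$ function of $(u,s,w_0,\dots,w_{n-1})\in\mathbb B_n\times\rbb\times\Wbb^n$. Its derivative in $u$ is a Volterra operator with bounded kernel, so it has spectral radius zero. By the implicit function theorem, $u\in\mathbb B_n$ is $C^1$ in the parameters. So is $u=L^{-1}(F+\zeta+y)$ as an element of $L^2(0,n;V)$, and hence so is $\Phi(n)\in\X_\theta$. Differentiating \eqref{eq:fixed} gives the linearized equation. Finally, \eqref{eq:two} is solved for regular data by the same fixed point argument, and for general data by density and Lemma~\ref{lem:energy}(1).

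\section{Examples of noise}\label{app:noise}
\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(1) The function $e_1$ is positive, which fixes the sign, and the ratios $\cos x_j$ determine $x$.

(2) Since $e_1>0$, it suffices to show that $(e_1,e_2/e_1,\dots,e_m/e_1)$ is injective on $\overline\dom$ for large $m$. Fix $N$ with $D(A^N)\subset C^2(\overline\dom)$. By Hopf's lemma, $h\mapsto h/e_1$ is continuous from $D(A^N)$ to $C^1(\overline\dom)$, and $h/e_1=\partial_nh/\partial_ne_1$ on the boundary. The space $D(A^N)$ contains $C_c^\infty(\dom)$. It also contains functions with any prescribed smooth normal derivative: the boundary conditions $\triangle^jh=0$, $j<N$, can be met by choosing the normal derivatives of even order one after another.

It follows that the functions $h/e_1$ separate the points of $\overline\dom$. Their differentials separate vectors at interior points, and tangential vectors at boundary points. The eigenfunctions span a dense subspace of $D(A^N)$, so the same is true of the family $(e_k/e_1)$. The differential of $e_1$ detects the normal direction.

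Suppose that for every $m$ there are points $x_m\ne x_m'$ with the same image. Along a subsequence, $x_m$, $x_m'$ and $(x_m-x_m')/|x_m-x_m'|$ converge. The first two limits must coincide. The third is then a unit vector annihilated by all the differentials, which is a contradiction.

(3) Let $\mathcal U_n$ be the set of $g$ for which there is a compact $S_n\subset\overline\dom$, with $|\dom\setminus S_n|<2^{-n}$, such that $|g(x)|\ne|g(x')|$ whenever $x,x'\in S_n$ and $|x-x'|\ge1/n$. By compactness, $\mathcal U_n$ is open.

To see that it is dense, take a smooth $\sigma:\rbb\to\rbb$ with $\sigma=0$ on $[0,1-\eps]$ and $\sigma(t+1)=\sigma(t)+1$. For $g$ smooth on $\rbb^d$, the functions $g(\sigma(lx_1)/l,\dots,\sigma(lx_d)/l)$ converge to $g$ uniformly on $\overline\dom$ as $l\to\infty$, with bounded Lipschitz constants. Hence they converge in $C^\gamma$. They are constant on disjoint closed cubes of side less than $1/l$, which cover $\dom$ up to measure $C\eps$. An arbitrarily small smooth perturbation makes these finitely many constants distinct in absolute value. For small $\eps$ and large $l$, the result lies in $\mathcal U_n$.

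If $g\in\bigcap_n\mathcal U_n$, then $|g|$ is injective on $\liminf_nS_n$, which has full measure.
\end{proof}

\begin{remark}\label{rem:counter}
Let $\dom=(0,\pi)$, $K=0$, $F=0$, $\f(r)=2r-r^3$, $m=1$ and $g_1=\eps\sin2x$. If $u$ is a solution, then $\tilde u(x)=-u(\pi-x)$ is a solution with the same noise. For $u_0=0$ we get $u=\tilde u$. Thus $u\perp e_1$, and It\^o's formula gives $\E\|u(t)\|_H^2\le\eps^2$. For $u_0=e_1$, the difference $\rho=u-\tilde u$ is positive and solves $\rho'=\rho_{xx}+(2-u^2-u\tilde u-\tilde u^2)\rho$. Integration by parts gives $\int e_1^2\rho_{xx}/\rho\ge-\int(\partial_xe_1)^2=-1$, so
\[
\ddt\int_0^\pi e_1^2\log\rho\d x\ge1-C\|u\|_H^2 .
\]
The moments of $\|u(t)\|_H$ are bounded in time. Hence the time averages of $\E\|u\|_H^2$ have lower limit at least $1/C$, with $C$ independent of $\eps$. For small $\eps$ the two solutions cannot have the same limit law, although $g_1\ne0$ a.e.
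\end{remark}

\end{document}
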